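# Unlabeled sensing is hard on average: reductions from learning with errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In unlabeled sensing one sees a matrix $A\in\mathbb R^{m\times n}$ and $k$ noisy entries of $Ax$, without being told which entries they are. For Gaussian $A$, $k\ge 2n$ and small inverse-polynomial noise, the data determine $x$, but known algorithms take time exponential in $n$. We give cryptographic reductions that explain this. Under the circular learning with errors (LWE) assumption used for fully homomorphic encryption, the data are computationally indistinguishable from independent Gaussians whenever $k/m\le n^{-\varepsilon}$. This holds for every polynomial sample size and every inverse-polynomial noise level. Under plain LWE, and hence under worst-case lattice assumptions, the same holds for $k=o(n\log n)$ and $m\ge n^{3+\varepsilon}$. Plain LWE with subexponential modulus also implies that shuffled linear regression ($k=m$) is hard for $m$ up to $n+n/\log^2 n$, even with subexponentially small noise.

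## 1. Introduction

Let $n<k\le m$ and $\sigma>0$. Let $A\in\mathbb R^{m\times n}$ have independent standard Gaussian entries and rows $a_1,\dots,a_m$. Let $x$ be a uniform unit vector and $\pi:[k]\to[m]$ a uniform injection. We observe $A$ and
$$y_j=\langle a_{\pi(j)},x\rangle+\sigma w_j\qquad(j\in[k]),$$
where the $w_j$ are independent standard Gaussians. Write $\mathsf P$ for the law of $(A,y)$, and $\mathsf Q$ for the law with the same marginals under which $A$ and $y$ are independent.

This is *unlabeled sensing*, the main instance of the homomorphic sensing problem of Tsakiris and Peng [1]. The case $k=m$ is *shuffled linear regression*.

### Previous results

*Identifiability.* Without noise, $k\ge2n$ generic measurements determine every signal [2], and $k\ge n+1$ determine a generic signal [1]. For $k=m$, noise thresholds are studied in [3, 5, 6].

*Algorithms.* Tsakiris and Peng give a branch-and-bound method and an $O(km^{n+1})$ method. For $k=m$, Hsu, Shi and Sun [4] give an $m^{O(n)}$ approximation scheme, and a polynomial-time lattice algorithm for the noiseless case with $m\ge n+1$. The recent tests of Gong, Wu and Xu [6] are efficient for $n=o(\log m/\log\log m)$. Whether a polynomial-time algorithm can tolerate noise in high dimension is raised as an open problem in [5].

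*Lower bounds.* The least-squares problem is NP-hard for worst-case inputs [3, 4]. For Gaussian inputs, Li [7] proved that polynomials of degree $o(n^{1/4})$ fail at detection when $k=m$. That bound concerns a restricted class of algorithms, and it holds even at $\sigma=0$, where the problem is easy. Li asks whether there is a reduction from lattice problems, and points to the dependence between samples as an obstacle to reductions. To my knowledge, no reduction from a standard assumption was known for the Gaussian model in any regime where it is statistically solvable.

### Assumptions

Let $q=2^\ell$. Let $\chi$ be $N(0,\lambda)$ rounded to an integer and conditioned on having absolute value at most $\lambda$. For a uniform secret $s\in\mathbb Z_q^\lambda$, an *ordinary sample* is $(u,\langle u,s\rangle+e)$, with $u\in\mathbb Z_q^\lambda$ uniform and $e\sim\chi$.

**LWE** asserts that no efficient test distinguishes ordinary samples from uniform pairs with non-negligible advantage. It follows from the worst-case hardness of approximate lattice problems [8, 9, 10]. It implies the same assertion with the entries of $s$ drawn from $\chi$ [11].

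Let $z_1,\dots,z_L$, with $L=\lambda\ell$, be the binary digits of $s$, and put $z_0=1$. **Circular LWE** makes the same assertion when the samples also include one pair
$$(u,\ \langle u,s\rangle+e+2^hz_iz_j)$$
for each $0\le i,j\le L$ and $0\le h<\ell$. This is the circular-security assumption behind fully homomorphic encryption from LWE [12, 13]. I know of no proof of it from LWE.

Unless stated otherwise, $q$ is polynomial in $\lambda$ and "efficient" means polynomial-size circuits.

### Results

Call the problem *hard* for a class of algorithms if, as $n\to\infty$:

- every test in the class distinguishes $\mathsf P$ from $\mathsf Q$ with advantage $o(1)$;
- every unit-vector estimator in the class has $\mathbb E\langle\hat x,x\rangle^2=o(1)$;
- every estimator of $\pi$ in the class gets $o(k)$ values right in expectation.

**Theorem 1.**

(a) *Assume circular LWE and fix $\varepsilon>0$. The problem is hard for polynomial time whenever $kn^{\varepsilon}\le m\le n^{O(1)}$ and $\sigma\ge n^{-O(1)}$.*

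(b) *Assume that, for some $\delta>0$, circular LWE holds for $q\le2^{\lambda^\delta}$ against size $2^{\lambda^\delta}$. Then there is $C$ such that the problem is hard for time $m^{O(1)}$ whenever $\min(n,m/k)\ge\log^Cm$ and $\sigma\ge m^{-O(1)}$.*

(c) *Assume that circular LWE holds against size $2^{\lambda^\delta}$ for every $\delta<1$. Then for $kn\le m\le n^{O(1)}$ and $\sigma\ge n^{-O(1)}$, the problem is hard for time $2^{n^\delta}$ for every $\delta<1$.*

**Theorem 2.** *Assume LWE and fix $\varepsilon>0$. The problem is hard for polynomial time whenever $k=o(n\log n)$, $n^{3+\varepsilon}\le m\le n^{O(1)}$ and $\sigma\ge n^{-O(1)}$.*

**Theorem 3.** *Fix $\varepsilon,\delta\in(0,1)$ and assume LWE for $q\le 2^{\lambda^\delta}$. Let*
$$k=m,\qquad n^\varepsilon\le m-n\le n/\log^2n,\qquad \sigma\ge2^{-(m-n)^\delta/2}.$$
*Then every polynomial-time algorithm has probability $o(1)$ of recovering $\pi$, or of estimating $x$ to within $m^{-5}$.*

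These barriers are computational. By Proposition 4 below, exhaustive search succeeds once $\sigma\le m^{-8k/(k-n)}$, and it takes time $m^{O(n)}$ when $k\ge2n$. Thus Theorem 1(c) is nearly tight, and in its range the exponential dependence on $n$ in [1] is essentially necessary. For $m=n+\lfloor n/\log^2n\rfloor$, shuffled regression is solvable at $\sigma=e^{-O(\log^3n)}$ but remains intractable at $\sigma=2^{-n^{\delta-o(1)}}$. So the lattice algorithm of [4] has no robust counterpart there.

The theorems do not cover every regime. In particular, shuffled regression with $m\ge2n$ remains open, and Theorem 3 concerns recovery rather than detection.

### Method

An LWE sample can be turned into a row that looks Gaussian but whose projection on $x$ lies near a prescribed arithmetic progression [14, 15]. If the progression passes through $y_j$, the row has a small chance of matching $y_j$. The model requires *exactly one* planted match per response. The reduction cannot be allowed to learn which rows match, since least squares would then reveal $x$.

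For Theorem 1 we run the rule "try until the first match" under homomorphic encryption. For Theorem 2 we select groups of rows containing exactly one match, and prove that the selection is undetectable. In both cases a random spacing of the progression makes the failed attempts statistically invisible. Theorem 3 encodes a secret in swaps of nearly equal responses.

**Conventions.** Put $\Lambda=\lceil\log m\rceil$ and $\mathbb T=\mathbb R/\mathbb Z$. "Close" refers to total variation, and in the proofs "negligible" means $m^{-\omega(1)}$. The densities of $N(0,1)$, $N(0,\sigma^2)$ and $N(0,I_n)$ are $\varphi$, $\varphi_\sigma$ and $\Phi$. Algorithms read polynomially many bits of each real input. As usual, we describe reductions over the reals and implement them with polynomially many further bits.

## 2. Two elementary facts

**Proposition 4.** *If $\sigma\le\sigma_0:=m^{-8k/(k-n)}$, then with probability $1-o(1)$ exhaustive search distinguishes $\mathsf P$ from $\mathsf Q$, recovers $\pi$, and estimates $x$ to within $2m^{-5}$. For $k\ge2n$ it takes time $m^{O(n)}$.*

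*Proof.* Take a $\sigma_0$-net of the sphere of size at most $(3/\sigma_0)^n$. Accept a net point $x'$ and an injection $\pi'$ if $|y_j-\langle a_{\pi'(j)},x'\rangle|\le2m\sigma_0$ for all $j$. For each $x'$ this is a bipartite matching problem. With high probability all $\|a_i\|$ and $|w_j|$ are at most $m$, and then some pair is accepted under $\mathsf P$.

Suppose $x'$ is at distance at least $m^{-5}$ from $\mathbb Rx$. Given $(Ax,y)$, the entries of $Ax'$ are independent Gaussians with standard deviation at least $m^{-5}$. So the probability of accepting any such $x'$ is at most
$$m^k(3/\sigma_0)^n(2m^6\sigma_0)^k\le(6/m)^k.$$
The same bound shows that, with high probability, nothing is accepted under $\mathsf Q$.

Every other $x'$ is within $2m^{-5}$ of $\pm x$. With $t=Ax$, acceptance then gives $|t_{\pi(j)}\mp t_{\pi'(j)}|<m^{-3}$. With probability $1-O(1/m)$, all $|t_i+t_{i'}|$, and all $|t_i-t_{i'}|$ with $i\ne i'$, are at least $m^{-3}$. Hence $x'$ is near $+x$ and $\pi'=\pi$. ∎

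**Lemma 5 (padding).** *Suppose $\mathsf P$ and $\mathsf Q$ are indistinguishable for parameters $(n',k,m',\sigma')$, where $n'=o(n)$, $m'=o(m)$ and $\sigma'\le\sigma$. Then the problem with parameters $(n,k,m,\sigma)$ is hard, up to a $\mathrm{poly}(m)$ overhead in time.*

*Proof.* Add independent Gaussian rows, columns and response noise. Then rotate $\mathbb R^n$ and permute the rows, both uniformly. This maps $\mathsf P$ to $\mathsf P$ and $\mathsf Q$ to $\mathsf Q$, which proves the claim about tests.

Run the estimators on the padded instance. Consider the squared projection of $\hat x$ on the embedded copy of $\mathbb R^{n'}$, and the fraction of $j$ for which $\hat\pi(j)$ is an original row. Under $\mathsf Q$ the padded instance is independent of the rotation and the permutation, so these statistics have means $n'/n$ and $m'/m$. They lie in $[0,1]$ and can be computed by whoever did the padding. Their means under $\mathsf P$ are therefore also $o(1)$. They dominate $\langle\hat x,x\rangle^2$ and the fraction of correct matches. ∎

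## 3. Planting responses

Let $v=(v_0,\dots,v_{n-1})\in\mathbb Z^n$ with $v_0=1$, and put $x=v/\|v\|$. Fix $\Gamma$ and assume
$$\Gamma\ge\|v\|\Lambda^3,\qquad k\Gamma\Lambda^7=o(m),\qquad\sigma\le1/m.\tag{1}$$

### 3.1 From the torus to Gaussian rows

The following procedure adapts the transformation of [15]. It uses $\|v\|$ but not $v$.

$\mathrm{Row}(u,\omega)$, for $u\in\mathbb T^n$ and $\omega\in[\Gamma,2\Gamma]$: add $N(0,\omega^2\sigma^2)$ to $u_0$, put $r=\omega/\|v\|$, and output $a\in(u+\mathbb Z^n)/r$ with probability proportional to $\Phi(a)$.

**Lemma 6.** *If $u$ is uniform, the output is negligibly close to $N(0,I_n)$. If $(u_1,\dots,u_{n-1})$ is uniform and $\langle u,v\rangle$ is always within $\eta$ of $\theta$ modulo $1$, the output is within $\eta/\sigma$ plus a negligible amount of the measure with density*
$$\Phi(a)\sum_{l\in\mathbb Z}\frac1\omega\,\varphi_\sigma\Big(\langle a,x\rangle-\frac{\theta+l}{\omega}\Big).\tag{2}$$

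*Proof.* By Poisson summation, $\sum_{a\in(u+\mathbb Z^n)/r}\Phi(a)=r^n(1+O(ne^{-r^2}))$, uniformly in $u$. So if $u$ has density $F$ after the noise is added, the output has density $\Phi(a)F(ra)$ up to negligible relative error. This gives the first claim.

For the second, shift $u_0$ so that $\langle u,v\rangle=\theta$ exactly. After the noise is added, this changes the law by at most $\eta/(\omega\sigma)$. Now $F(u)=\sum_l\varphi_{\omega\sigma}(\langle u,v\rangle-\theta-l)$, and $\langle ra,v\rangle=\omega\langle a,x\rangle$. ∎

The average of (2) over uniform $\theta\in\mathbb T$ is $\Phi$.

### 3.2 Hits and misses

Put $J=2\Lambda^2$. From now on, $\omega$ is $\Gamma$ plus a sum of $J$ independent uniform variables on $[0,\Gamma/J]$. Let $\psi$ be its density, let $f$ be the density of $N(0,1+\sigma^2)$, and put
$$h=\mathbb E[1/\omega]\in[1/(2\Gamma),1/\Gamma],\qquad p(y)=hf(y).$$

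A *trial for $y$* uses a fresh $\omega$ and $\theta=\omega y$. Write $t=\langle a,x\rangle$. Averaging (2) over $\omega$ and separating the term $l=0$ gives
$$\Phi(a)\big[h\varphi_\sigma(t-y)+R(t-y)\big],\qquad R=\varphi_\sigma*R_0,\qquad R_0(u)=\frac1{|u|}\sum_{l\ge1}\psi\Big(\frac l{|u|}\Big).$$
The total mass is $\mathbb E\sum_l\omega^{-1}f(y+l/\omega)=1+O(e^{-\Gamma^2})$, and the first term has mass $p(y)$. Up to negligible error, a trial is therefore one of the following.

- With probability $p(y)$ it is a **hit**, with density $\Phi(a)\varphi_\sigma(t-y)/f(y)$. This is exactly the law of $a_{\pi(j)}$ given $x$ and $y_j=y$.
- Otherwise it is a **miss**, with density proportional to $\Phi(a)R(t-y)$. Write this density as $\Phi(a)(1+g_y(t))$.

The function $R_0$ vanishes on $|u|<1/(2\Gamma)$, and $\sigma\Gamma\le\Lambda^{-7}$. Hence, except with negligible probability,
$$|t-y|\le\frac1{8\Gamma}\ \text{ for a hit},\qquad |t-y|\ge\frac3{8\Gamma}\ \text{ for a miss}.\tag{3}$$

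**Lemma 7.** *Let $D=R-1$ and $\epsilon_0=e^{-2\Lambda^2}$. Then:*

(i) $|D|\le2J$;

(ii) *on $|u|\ge2J/\Gamma$, the supremum and the integral of $|D|$ are $O(\epsilon_0)$;*

(iii) $\int D=-h$.

*Proof.* We have $\psi\le J/\Gamma$, and at most $2\Gamma|u|$ terms of $R_0(u)$ are nonzero. This gives (i).

Poisson summation gives $R_0(u)-1=\sum_{l\ne0}\hat\psi(l|u|)$, where $|\hat\psi(\xi)|\le(J/(\pi\Gamma|\xi|))^J$. So for $|u|\ge J/\Gamma$,
$$|R_0(u)-1|\le4\pi^{-J}\big(J/(\Gamma|u|)\big)^2.$$
The density $\varphi_\sigma$ has mass $O(e^{-\Lambda^{14}})$ outside $[-J/\Gamma,J/\Gamma]$. Convolving gives (ii).

Finally, with $\{\cdot\}$ denoting the fractional part,
$$\int_{-U}^U(R_0-1)=2\,\mathbb E\frac{\lfloor U\omega\rfloor}{\omega}-2U=-2\,\mathbb E\frac{\{U\omega\}}{\omega}.$$
This tends to $-h$ as $U\to\infty$, because $\omega$ has a density. Convolution preserves the integral. ∎

### 3.3 The misses are invisible

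The next proof uses the complex Gaussian representation of permanents, which Han and Niles-Weed [16] applied to permutation mixtures.

**Lemma 8.** *Let $1+g_1,\dots,1+g_M$ be densities with respect to a probability measure $\mu$. Independently draw one point from each and $N-M$ points from $\mu$, and shuffle them uniformly. Suppose $M\le N/2$ and $\sum\|g_i\|^2\le N/8$, with norms in $L^2(\mu)$. Then the divergence of the resulting law from $\mu^{\otimes N}$ satisfies*
$$1+\chi^2\le\exp\Big(\frac4N\Big(\Big\|\sum_i g_i\Big\|^2+\sum_i\|g_i\|^2\Big)\Big).$$

*Proof.* The likelihood ratio is $\mathbb E_\tau\prod_i(1+g_i(t_{\tau(i)}))$, where $\tau$ is a uniform injection. Let $G$ be the Gram matrix of the $g_i$. Expanding the square and using $\int g_i\,d\mu=0$ gives
$$1+\chi^2=\sum_{r=0}^M\frac{(N-r)!}{N!}\sum_{|I|=|I'|=r}\operatorname{per}G_{I,I'}.$$

Let $\xi$ be a circularly symmetric complex Gaussian vector with $\mathbb E\xi_i\bar\xi_j=G_{ij}$. By Wick's formula the inner sum is $\mathbb E|e_r(\xi)|^2$, where $e_r$ is the elementary symmetric polynomial. The variables $e_r(\xi)$ are orthogonal. With $c^2=2/N$ we have $(N-r)!/N!\le c^{2r}$, so
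$$1+\chi^2\le\mathbb E\prod_i|1+c\xi_i|^2\le\mathbb E\exp\Big(2c\operatorname{Re}\sum_i\xi_i+c^2\|\xi\|^2\Big).$$
By Cauchy–Schwarz this is at most $\exp(2c^2\|\sum g_i\|^2)\det(I-2c^2G)^{-1/2}$. The last factor is at most $\exp(2c^2\operatorname{tr}G)$, since $2c^2\operatorname{tr}G\le1/2$. ∎

**Proposition 9.** *Assume (1). Let $(y_j,T_j)_{j\le k}$ be independent copies of $(y,T)$, where $y\sim f$ and $T$ is a nonnegative integer. Suppose that $T=0$ when $|y|>\Lambda$, and that otherwise*
$$\mathbb E[T\mid y]=\frac{1-p(y)}{p(y)},\qquad\mathbb E[T^2\mid y]\le\frac2{p(y)^2}.$$
*For each $j$ draw one hit and $T_j$ misses for $y_j$, all independently. Add standard Gaussian rows to reach $m$ rows, shuffle, and apply a uniform rotation. The resulting pair $(A,y)$ is within $o(1)$ of $\mathsf P$.*

*Proof.* We have $\mathbb E\sum T_j\le2k\Lambda/h=o(m)$, so with high probability there is room for all these rows. The responses, the hits and the positions of the hits have the correct joint law.

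It remains to compare the other $m-k$ rows with independent Gaussians, given all $(y_j,T_j)$. By Lemma 8, Markov's inequality and $T\le T^2$, it suffices to prove
$$k\,\mathbb E\|Tg_y\|^2+k^2\|\mathbb E[Tg_y]\|^2=o(m),\tag{4}$$
with norms in $L^2(\varphi)$.

For $|y|\le\Lambda$, the normalizing constant of the miss law is $1-p(y)+O(e^{-\Gamma^2})$. Hence, uniformly in $t$,
$$(1-p(y))\,g_y(t)=D(t-y)+p(y)+O(\epsilon_0).\tag{5}$$
On $|t-y|\le2J/\Gamma\le4/\Lambda$ we have $\varphi(t)=O(f(y))$. Also $p(y)\ge\epsilon_0$. Lemma 7 therefore gives
$$\|g_y\|^2=O\big(J^3f(y)/\Gamma+p(y)^2\big)=O(J^3p(y)).$$
It follows that
$$\mathbb E\|Tg_y\|^2=O\Big(J^3\int_{-\Lambda}^\Lambda\frac{f(y)}{p(y)}\,dy\Big)=O(\Gamma\Lambda^7).$$
By (1), the first term of (4) is $o(m)$.

For the second term, (5) gives
$$\mathbb E[Tg_y(t)]=\frac1h\int_{-\Lambda}^{\Lambda}\big(D(t-y)+hf(y)+O(\epsilon_0)\big)\,dy.$$
For $|t|\le\Lambda-1$, the first two summands contribute $-1$ and $+1$ up to negligible error, by Lemma 7(ii) and (iii). For other $t$ the expression is $O(J\Lambda\Gamma)$, and these $t$ have negligible Gaussian measure. So $\|\mathbb E[Tg_y]\|$ is negligible, and (4) follows. ∎

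## 4. Proof of Theorem 1

### 4.1 Computing on the secret

Let $z=(1,z_1,\dots,z_L)$ and $v=(1,2z_1-1,\dots,2z_L-1)$. The norm $\|v\|=\sqrt{L+1}$ is public.

A *branching program* is a rooted acyclic graph in which each internal node reads one bit $z_i$ and moves to one of two children. Its leaves carry values in $\mathbb T$. The evaluation method below is standard [12, 17].

**Lemma 10.** *Let $L\le m$, and let $F$ be a branching program of depth at most $mL$. From the key-dependent samples and one fresh ordinary sample, one can efficiently compute $u\in\mathbb T^{L+1}$ with the following properties, conditionally on the secret and all previously used samples.*

- *For circular LWE samples, $(u_1,\dots,u_L)$ is uniform and $\langle u,v\rangle$ is within $O(m^4/q)$ of $F(z)$ modulo $1$.*
- *For uniform samples, $u$ is uniform.*

*Proof.* Each coordinate of $s$ is a linear form in $z$. So a pair $(u',b)$ defines a vector $c\in\mathbb Z_q^{L+1}$ with $c_0=b$ and $\langle c,z\rangle=b-\langle u',s\rangle$. Its last $L$ coordinates are uniform on a fixed subgroup $W\le\mathbb Z_q^L$.

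The key-dependent samples thus give vectors $K_{ijh}\in\mathbb Z_q\times W$ such that $\langle K_{ijh},z\rangle$ is within $\lambda$ of $2^hz_iz_j$. Define
$$M_i(c)=\sum_{j,h}\operatorname{bit}_h(c_j)\,K_{ijh}.$$
Then $\langle M_i(c),z\rangle$ is within $L(L+1)$ of $z_i\langle c,z\rangle$ modulo $q$.

Assign $(\lfloor q\theta\rfloor,0,\dots,0)$ to a leaf with value $\theta$. If a node reads $z_i$ and its children have vectors $c^{(0)},c^{(1)}$, assign it $c^{(0)}+M_i(c^{(1)}-c^{(0)})$. Errors add along the path selected by $z$. So the root vector $c_F$ satisfies $\langle c_F,z\rangle=qF(z)+O(m^4)$ modulo $q$.

Let $c'$ be the vector of the fresh sample. Draw $\rho\in\mathbb Z_q^{L+1}$ uniformly and put
$$c=c_F+\rho-M_0(\rho)+c'.$$
The same error bound holds for $c$. The last $L$ coordinates of $c'-M_0(\rho)$ are uniform on $W$ and independent of $\rho$. Hence the last $L$ coordinates of $c$ are uniform. For uniform samples, $c'-M_0(\rho)$ is uniform on $\mathbb Z_q\times W$ and independent of $\rho$, so all of $c$ is uniform.

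For $i\ge1$ put $u_i=(c_i+q\beta_i+\zeta_i)/(2q)$, where $0\le c_i<q$, $\beta_i$ is a fair bit and $\zeta_i$ is uniform on $[0,1)$. Put $u_0=c_0/q+\sum_{i\ge1}u_i$. Then, modulo $1$,
$$\langle u,v\rangle=\frac{c_0}q+2\sum_{i\ge1}u_iz_i=\frac{\langle c,z\rangle+\sum_i\zeta_iz_i}{q}.$$
The uniformity claims pass from $c$ to $u$. ∎

### 4.2 The reduction

**Proposition 11.** *Let $n=L+1$, $m\ge k\sqrt n\log^{11}m$, $\sigma\le1/m$ and $q\ge m^6/\sigma$. There is a $\mathrm{poly}(m,\log q)$-time map that sends circular LWE samples, for every secret, to within $o(1)$ of $\mathsf P$. It sends uniform samples to within $o(1)$ of $\mathsf Q$.*

*Proof.* Put $\Gamma=\sqrt n\Lambda^3$, so that (1) holds. Draw $y_1,\dots,y_k$ independently from $f$, and put $N_j=\lceil2\Lambda/p(y_j)\rceil$. If some $|y_j|>\Lambda$ or $\sum N_j>m$, output $y$ with an independent Gaussian matrix. This has probability $o(1)$, because $\mathbb E[N_j;\,|y_j|\le\Lambda]=O(\Gamma\Lambda^2)$.

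For each $j$, generate a batch of $N_j$ rows in sequence. To generate a row:

1. Draw a fresh $\omega$ and a uniform $\theta'\in\mathbb T$.
2. Form a branching program $F$ that outputs $\theta'$ if some earlier row $a$ of the batch has $|\tilde t(a)-y_j|<1/(4\Gamma)$, and outputs $\omega y_j$ otherwise. Here $\tilde t(a)$ is $\sum_i(a_i/\|v\|)v_i$, with each coefficient clipped to $[-m,m]$ and rounded to the nearest multiple of $1/(10\Gamma n)$.
3. Apply Lemma 10 to obtain $u$, and output $\mathrm{Row}(u,\omega)$.

The program reads $z$ once per earlier row and stores a partial sum. It has depth at most $mL$ and polynomial size. When all batches are complete, add Gaussian rows to reach $m$ rows, shuffle, and rotate.

If the samples are uniform, Lemmas 10 and 6 show that each row is negligibly close to a standard Gaussian, given $y$ and the earlier rows. The output is then close to $\mathsf Q$.

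Suppose the samples are circular LWE samples. Condition on the secret, the key-dependent samples, $y$ and the earlier rows. The next row is within $O(m^4/(q\sigma))=O(m^{-2})$ of a trial for $y_j$ if no earlier row of the batch passed the test in step 2. Otherwise it is equally close to a standard Gaussian. These errors sum to $o(1)$. By (3), the test recognizes exactly the hits, except with negligible probability.

So batch $j$ consists of trials up to the first hit, followed by standard Gaussian rows. The probability that some batch has no hit is at most $ke^{-2\Lambda}=o(1)$. Up to this error, the number $T_j$ of misses is geometric, with mean $(1-p)/p$ and second moment at most $2/p^2$, where $p=p(y_j)$. Proposition 9 completes the proof. ∎

To prove Theorem 1, apply Proposition 11 with $n'=L+1$, $m'=\lceil m/\log m\rceil$, $\sigma'=\min(\sigma,1/m)$, and $q$ the least power of two above $m^6/\sigma'$. Then $L=O(\lambda\log m)$. Choose $\lambda$ as follows.

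- For (a), assume without loss of generality that $\varepsilon\le1/2$, and take $\lambda=\lfloor n^\varepsilon\rfloor$.
- For (b), take $\lambda=\lceil(\log m)^{2/\delta}\rceil$ and $C$ large. Then $2^{\lambda^\delta}=m^{\omega(1)}$.
- For (c), take $\lambda=\lfloor n/\log^2n\rfloor$.

In each case $n'=o(n)$ and $m'\ge k\sqrt{n'}\log^{11}m'$. The assumed security makes $\mathsf P$ and $\mathsf Q$ indistinguishable in the stated time, and Lemma 5 finishes the proof. ∎

Proposition 11 holds for every secret. Hence Theorem 1 remains true if circular LWE is assumed for any other secret distribution.

## 5. Proof of Theorem 2

We use the lossy mode of LWE, due to Goldwasser, Kalai, Peikert and Vaikuntanathan [18].

**Lemma 12.** *Let $N,M,K$ be polynomial in $\lambda$, and let $\tau\ge NMK\lambda^2/q$. Let $\bar v\in\{0,\dots,K\}^M$ be efficiently samplable and let $e\sim N(0,I_N)$. Under LWE with parameters $(\lambda,q)$, efficient tests have advantage $o(1)$ between the following two laws of $(U,b,\bar v)$, where $U$ and $b$ are taken modulo $1$.*

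- *Real: $U$ is uniform on $\mathbb T^{N\times M}$ and $b=U\bar v+\tau e$.*
- *Lossy: $U=(BC+E+Z)/q$ and $b=BC\bar v/q+\tau e$.*

*Here $B$ is uniform on $\mathbb Z_q^{N\times\lambda}$, the entries of $E$ come from $\chi$, and those of $Z$ are uniform on $[0,1)$. The entries of $C$ are either all uniform on $\mathbb Z_q$ or all drawn from $\chi$.*

*Proof.* Write the real $U$ as $(U_0+Z)/q$, with $U_0$ uniform modulo $q$. By LWE, replace $U_0$ by $BC+E$, one column at a time. For every $\bar v$ in the box,
$$\|(E+Z)\bar v/q\|_\infty\le 2\tau/(N\lambda).\tag{6}$$
Removing this term from $b$ changes the law by $O(1/\lambda)$, because of the Gaussian $\tau e$. ∎

We may choose $n'=o(n)$ with $k=o(n'\log n')$, and $m'=\lceil m/\log m\rceil$. These parameters satisfy the hypotheses of Theorem 2 with $\varepsilon/2$. By Lemma 5 it therefore suffices to prove indistinguishability under those hypotheses, with $\sigma\le1/m$.

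**Parameters.** Put $K=2^{\lceil5k/n\rceil}=n^{o(1)}$. Let $V$ be a largest set of vectors of equal norm in $\{1\}\times[K]^{n-1}$. Then $|V|\ge K^{n-1}/(nK^2)$, and $V$ can be sampled by rejection. Let $v=(1,\bar v)$ be uniform on $V$. Put
$$\Gamma=k\|v\|^2\Lambda^5.$$
Since $k\Gamma\Lambda^7\le n^{3+o(1)}$, condition (1) holds. We use Lemma 12 with $N=m$, $M=n-1$, $\lambda=\lfloor\sqrt n\rfloor$, $\tau=\sigma/m^2$, uniform $C$, and a sufficiently large polynomial $q$. Note that $q^\lambda=2^{o(n)}$.

**The experiment.** Given $(U,b,v)$, proceed as follows.

1. Draw the $y_j$ from $f$. Round $1/p(y_j)$ randomly to an adjacent integer $N_j$, preserving its mean. Abort if some $|y_j|>\Lambda$ or $\sum N_j>k\Gamma\Lambda^2$. By Markov's inequality this has probability $o(1)$.
2. For each $j$, prepare $\Lambda^2$ blocks of $N_j$ rows. Each row is $\mathrm{Row}((\omega y_j-b_i,U_i),\omega)$, with a fresh $\omega$ and a fresh row $(U_i,b_i)$ of $(U,b)$. At most $m$ rows are needed.
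3. Say that a row $a$ prepared for $j$ *passes for $v$* if $|\langle a,v\rangle/\|v\|-y_j|<1/(4\Gamma)$. Let $I_j(v)$ be the index of the first block in which exactly one row passes. Abort if there is none.
4. Keep block $I_j(v)$ for each $j$, add Gaussian rows, shuffle, and rotate.

Only step 3 uses $v$.

**The real experiment is close to $\mathsf P$.** By Lemma 6 with $\eta=\tau\Lambda$, the prepared rows are jointly within $o(1)$ of independent trials. By (3), the passing rows are the hits. A block has exactly one hit with probability $e^{-1}+o(1)$, so with high probability every $I_j(v)$ exists. The kept block contains one hit and $N_j-1$ independent misses. Proposition 9 applies.

By Lemma 12 we may now switch to the lossy experiment.

**In the lossy experiment, the selection is almost independent of the rows.** Condition on $y$, the $N_j$, $B,C,E,Z,e$ and $C\bar v$. Then $v$ is uniform on a fiber $F\subset V$ and is independent of the prepared rows. With probability $1-o(1)$ we have $\|e\|_\infty\le\Lambda$ and
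$$|F|\ge|V|/(nq^\lambda)\ge2^{5k-o(k)},\qquad\text{so that}\qquad|F|e^{-3k}\to\infty.$$
We need two estimates for a row prepared for $j$.

*First, it passes for a given $v'\in F$ with probability $p(y_j)(1+O(\sigma\Lambda^3))$.* Fix $\omega$, and fix $u$ after the noise is added. Since $v'_0=1$, we have $\|\alpha v'-\mu\|\ge1/(2\|v\|)$ for all $|\alpha|\le1/2$ and nonzero $\mu\in\mathbb Z^n$. Indeed, the zeroth coordinate gives this when $|\alpha|\ge1/(2\|v\|)$, and otherwise $\|\alpha v'\|\le1/2$. As $r\ge k\|v\|\Lambda^5$, Poisson summation yields
$$\mathbb E\,e^{2\pi i\alpha\langle ra,v'\rangle}=e^{-2\pi^2\omega^2\alpha^2}+O(e^{-\Lambda^5})\qquad(|\alpha|\le1/2).$$
By Fourier inversion, each possible value $t$ of $\langle a,v'\rangle/\|v\|$ has probability $\varphi(t)/\omega+O(e^{-\Lambda^5})$. These values are spaced by $1/\omega$, so at most one passes. By (6), one of them equals $y_j+O(\sigma\Lambda^2)$, except with probability $O(e^{-\Lambda^4/2})$ over the added noise. Averaging proves the estimate, since $p(y_j)\ge e^{-\Lambda^2}$.

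*Second, it passes for two distinct $v',v''\in F$ with probability at most $\|v\|^2/\Gamma^2$.* Given $u$ and $\omega$, passing for both prescribes $\langle a,v'\rangle$ and $\langle a,v''\rangle$. Choose $i$ with $v'_i\ne v''_i$. Given the other coordinates of $a$, these two equations determine coordinates $0$ and $i$. The coordinates are independent, and each takes any given value with probability at most $1/r$.

By Le Cam's Poisson approximation, the numbers of rows in a block that pass for $v'$ and for $v''$ are jointly within
$$\epsilon_j=O\big(N_j\|v\|^2/\Gamma^2+1/\Gamma+\sigma\Lambda^3\big)$$
of two independent Poisson variables of mean $1$. Our parameters give $\sum_j\epsilon_j=O(\Lambda^{-3})$.

Let $\nu$ be the law of $k$ independent geometric variables on $\{1,2,\dots\}$ with success probability $1/e$. It gives mass $1-o(1)$ to the set of $\iota\in[\Lambda^2]^k$ with $\sum\iota_j\le3k$. Each such $\iota$ has $\nu(\iota)\ge e^{-3k}$. The blocks are independent, so uniformly over these $\iota$ and distinct $v',v''\in F$,
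$$\Pr[I(v')=\iota]=(1+o(1))\,\nu(\iota),\qquad\Pr[I(v')=I(v'')=\iota]=(1+o(1))\,\nu(\iota)^2.$$
Thus the fraction of $v'\in F$ with $I(v')=\iota$ has mean $(1+o(1))\nu(\iota)$ and variance
$$o(\nu(\iota)^2)+O(\nu(\iota)/|F|)=o(\nu(\iota)^2).$$
This fraction is the conditional probability that $I(v)=\iota$ given the prepared rows. Summing over $\iota$, we may replace $I(v)$ by an independent sample from $\nu$, at a cost of $o(1)$ in total variation.

**Removing the secret.** The experiment now uses only $(U,b)$, which depends on $v$ only through $C\bar v$.

If $\bar v-\bar v'$ has an odd coordinate, then $C(\bar v-\bar v')$ is uniform. Two independent elements of $V$ agree modulo $2$ with probability at most $nK^22^{1-n}$. So the $\chi^2$-divergence of $(C,C\bar v)$ from uniform is at most $q^\lambda nK^22^{1-n}=o(1)$.

Replace $C\bar v$ by an independent uniform $s$. Then $b=Bs/q+\tau e$, and adding $\chi$-errors to $Bs$ changes its law by $o(1)$. By LWE, replace $b$ by a uniform vector. By LWE again, replace $U$ by a uniform matrix. Lemma 6 now shows that the output is within $o(1)$ of $\mathsf Q$. ∎

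## 6. Proof of Theorem 3

We combine Lemma 12 with a counting argument in the style of Micciancio and Peikert [19]. Noise can be added to the responses, so assume $\sigma=2^{-(m-n)^\delta/2}\le m^{-5}$. Put
$$d=m-n+1,\qquad M=\lceil11d\log_2m\rceil,\qquad\tau=\sigma/m^3.$$
Use Lemma 12 with $\lambda=N=d$, $K=1$, a uniform secret $s\in\{0,1\}^M$, and $C$ drawn from $\chi$. Let $q$ be the least power of two above $m^7/\sigma$. Then $q\le2^{\lambda^\delta}$ for large $n$.

We show that a regression algorithm recovers $s$ from $(U,b)$ and a short hint. This will be impossible in the lossy experiment.

**Encoding $s$ in swaps.** Draw $y\sim N(0,I_m)$. With high probability its entries are $m^{-3}$-separated.

Pack $[-1,1]$ with disjoint intervals of length $\beta=C_0M/m^2$. Since $m\beta=o(1)$, each interval contains at least two entries with probability $\Omega(m^2\beta^2)$. For a large constant $C_0$, the expected number of such intervals is at least $2M$. Their indicators are negatively correlated, so by Chebyshev's inequality there are at least $M$ of them with high probability. Abort if either property fails.

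In each of the first $M$ such intervals, let $i_j,i'_j$ index the two smallest entries. Let $W\in\mathbb R^{m\times M}$ have columns $(y_{i'_j}-y_{i_j})(\mathbf e_{i_j}-\mathbf e_{i'_j})$. Then
$$y'=y+Ws$$
is $y$ with pair $j$ swapped whenever $s_j=1$. The paired values depend only on the set of entries of $y$. Hence $y'$ is again standard Gaussian, up to the abort event. Also
$$\|Ws\|^2\le2M\beta^2=O(M^3/m^4).$$

**Embedding the challenge.** If $H\in\mathbb R^{d\times m}$ is standard Gaussian, the entries of $m^4HW$ are independent Gaussians with standard deviation at least $m$. Modulo $1$ they are negligibly close to uniform.

Sample $H$ conditionally on $m^4HW\equiv U\pmod 1$. To do so, draw each entry of $HW$ from a one-dimensional discrete Gaussian, and then draw $H$ given $HW$. In the real experiment, $H$ is negligibly close to a standard Gaussian matrix independent of $(y,s)$.

Let $G\in\mathbb R^{m\times(n-1)}$ be a uniform orthonormal basis of $\ker H$ multiplied by $(G_0^\top G_0)^{1/2}$, where $G_0$ is an independent standard Gaussian matrix of the same shape. Then $G$ is standard Gaussian with column space $\ker H$. Writing $+$ for the pseudoinverse, we have $H^+H+GG^+=I$.

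Put $\kappa=1/(m\log^{1/4}m)$. Draw $\xi\sim N(0,\kappa^2I_{n-1})$ and $w\sim N(0,I_m)$. Define
$$x_1=\xi+G^+Ws,\qquad x_0=\sqrt{1-\|x_1\|^2},\qquad a=\frac{y+H^+HWs-G\xi-\sigma w}{x_0}.$$
Then
$$x_0a+Gx_1+\sigma w=y'.\tag{7}$$

**The instance has the right law.** Rotation invariance and the identity $\mathbb E(G^\top G)^{-1}=I/(m-n)$ give
$$\mathbb E\|G^+Ws\|^2=O\Big(\frac{M^3}{m^4(m-n)}\Big)=O\Big(\frac1{m^2\log m}\Big)=o(\kappa^2).$$
So the mask $\xi$ hides the shift $G^+Ws$. Up to $o(1)$ in total variation, $y',G,x_1,w$ are therefore independent, with $x_1\sim N(0,\kappa^2I)$. In particular, $1-x_0^2\le1/m$ with high probability.

Compare this with a true regression model having the same $G,x_1,w$ and an independent standard Gaussian first column $a$. There, (7) makes $y'$ conditionally $N(Gx_1+\sigma w,\,x_0^2I)$. This law is within
$$O\big(\|Gx_1+\sigma w\|+\sqrt m\,(1-x_0^2)\big)$$
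of $N(0,I)$. The bound tends to zero in probability, because $\mathbb E\|Gx_1\|^2\le m^2\kappa^2=o(1)$.

In both models $a$ is determined by (7). Now rotate the matrix $[a\ \ G]$ uniformly on the right, and list the entries of $y$ in a fresh uniform order. These are also the entries of $y'$ in uniform order. The resulting instance, jointly with its signal and permutation, is within $o(1)$ of the shuffled regression model.

Its permutation reveals $y'$, and hence $s$. So does an estimate of its signal to within $m^{-5}$: with high probability such an estimate predicts each $y'_i$ to within $m^{-4}$, and the entries are $m^{-3}$-separated.

**A short hint suffices to build the instance.** Only $HWs$ and $x_0$ require knowledge of $s$. Lift $b$ to $[0,1)^d$. The hint consists of:

- the integer vector $\zeta$ nearest to $m^4HWs-b$;
- the number $x_0$ rounded to a multiple of $\tau$.

Abort if $\|\zeta\|_\infty>m^6$ or $\|x_1\|>1/2$. In the real experiment this has probability $o(1)$, and with high probability
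$$(b+\zeta)/m^4=HWs+\tau e/m^4.$$
Use this vector and the rounded $x_0$ in the formula for $a$. Given everything except $w$, the exact and approximate columns are Gaussian. With high probability their means differ by $O(\sqrt m\,\tau)$, and their standard deviations are of order $\sigma$ with ratio $1+O(\tau)$. Their distance is thus $O(\sqrt m\,\tau/\sigma)=o(1)$.

So an algorithm that succeeds with probability $\gamma$ recovers $s$ from $(U,b)$ and the hint with probability at least $\gamma-o(1)$. The whole experiment, including the hint, is efficient given $(U,b,s)$. By Lemma 12 it also succeeds with probability at least $\gamma-o(1)$ in the lossy case.

In that case its output is a function of $Cs$, the hint, and randomness independent of $s$. The vector $Cs$ takes at most $(2M\lambda+1)^\lambda\le m^{3d}$ values. The hint takes at most $(3m^6)^d\cdot2/\tau\le m^{7d}$ values. The success probability is therefore at most $2^{-M}m^{10d}=o(1)$. Hence $\gamma=o(1)$. ∎
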